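\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The Berest--Cramer--Eshmatov formula]{A Short Proof of the
Berest--Cramer--Eshmatov Formula for Heat Kernel Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Cramer and Eshmatov \cite{BCE} expressed the Hadamard
coefficients of homogeneous Huygens potentials in the plane through
Wronskians and Chebyshev polynomials. This note derives their formula
from Chebyshev's differential equation, the row expansion of a
determinant, and the residue theorem for one rational function.
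The proof needs no elliptic fundamental solution, no Darboux
transformations and no induction on the size of the Wronskian.
\end{abstract}

\maketitle

Consider the operator $\cL=-\Delta_n+V$, where $V$ is a smooth function
on an open set $\Omega\subseteq\R^n$. For small positive times, its
\emph{heat kernel} is described near the diagonal by the series
\begin{equation}\label{heat}
\frac{e^{-|x-\xi|^2/4t}}{(4\pi t)^{n/2}}\,
\sum_{\nu=0}^{\infty}U_\nu(x,\xi)\,t^\nu .
\end{equation}
The \emph{Hadamard coefficients} $U_\nu$ are, by definition, the smooth
solutions of the \emph{transport equations}
\begin{equation}\label{transport}
(x-\xi,\partial_x)\,U_\nu+\nu\,U_\nu=-\cL[U_{\nu-1}],\qquad \nu\ge1,
\end{equation}
normalized by $U_0\equiv1$; here $\cL$ acts in the variable $x$. These
conditions determine $U_\nu(x,\xi)$ whenever the segment from $\xi$ to
$x$ lies in $\Omega$. Indeed, \eqref{transport} prescribes the
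derivative of $\tau\mapsto\tau^\nu U_\nu(\xi+\tau(x-\xi),\xi)$ in terms
of $U_{\nu-1}$, and this function vanishes at $\tau=0$.

One calls $V$ a \emph{Huygens potential} if the series \eqref{heat}
terminates. The name comes from Hadamard's problem of finding the wave
equations that obey Huygens' principle \cite{H}. On the line, termination
singles out the rational potentials of Adler and Moser \cite{AM}
(see, e.g., \cite{I2}). Our subject is the planar family discovered by
Berest and Loutsenko \cite{BL}, whose complex version is studied in
\cite{CFV}.

To define this family, choose integers $0=k_0<k_1<\dots<k_m$ and real
phases $\vp_0=0,\vp_1,\dots,\vp_m$. Form the functions
$\chi_j(\vp):=\cos(k_j\vp+\vp_j)$ and their Wronskian
\[
W:=\Wr[\chi_0,\dots,\chi_m]=\det\bigl(\chi_j^{(p)}\bigr)_{p,j=0}^{m}.
\]
As the $\chi_j$ are analytic and linearly independent, $W\not\equiv0$.
For $x=(r\cos\vp,r\sin\vp)$, put
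\begin{equation}\label{potential}
V_k(x):=\frac{v(\vp)}{r^2},\qquad v:=-2\,(W'/W)' .
\end{equation}
From now on, $\Omega$ is the set of points with $r>0$ and $W(\vp)\ne0$.
The following classification, which we quote only as background, explains
the interest of these potentials.

\begin{theorem}[\cite{BL,B}]\label{T1}
The Huygens potentials in the plane that are homogeneous of degree $-2$
are exactly the functions \eqref{potential}.
\end{theorem}

Our purpose is to give a short proof of the main theorem of \cite{BCE}.

\begin{theorem}[\cite{BCE}, Theorem~2]\label{T2}
Let $x=(r\cos\vp,r\sin\vp)$ and $\xi=(\vr\cos\phi,\vr\sin\phi)$. For
every $\nu\ge0$, the operator $\cL=-\Delta_2+V_k$ has the Hadamard
coefficient
\begin{equation}\label{main}
U_\nu(x,\xi)=\Bigl(\frac{-2}{r\vr}\Bigr)^{\!\nu}\,\sum_{j=0}^m
c_j\,\Psi_j(\vp)\,\Psi_j(\phi)\,T_{k_j}^{(\nu)}(\cos(\vp-\phi)).
\end{equation}
Here $T_N$ is the Chebyshev polynomial, $T_N(\cos\theta)=\cos N\theta$,
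and
\[
\Psi_j:=\frac{\Wr[\chi_0,\dots,\chi_{j-1},\chi_{j+1},\dots,\chi_m]}{W},
\qquad
c_j:=\prod_{\substack{l=0\\ l\ne j}}^{m}(k_j^2-k_l^2),
\]
with empty products and empty Wronskians equal to $1$.
\end{theorem}

\begin{remark}
Since $\deg T_N=N$, the right-hand side of \eqref{main} vanishes for
$\nu>k_m$. The argument below therefore also proves that every $V_k$ is
a Huygens potential, which is one half of Theorem~\ref{T1}.
\end{remark}

The proof in \cite{BCE} has two stages. In the first, the $U_\nu$ are
read off from the logarithmic term of a fundamental solution of $\cL$.
This relies on Hadamard's convergence theorem, on uniqueness for a complex
Goursat problem, and on a homogeneity lemma from \cite{B}. In the second,
the boundary condition of the Goursat problem, which is identity
\eqref{unity} below, is established by induction on $m$. Each step of that
induction integrates a first order PDE coming from a Darboux
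transformation and compares the results for two orderings of the $k_j$.
Another route, by double induction from the recurrence \cite[(82)]{BL},
is mentioned in \cite{BCE} but not carried out there.\footnote{There is
also an earlier thesis on this subject, \cite{CE}. We have seen only its
opening lines, so our comparison is with the published proof.}

We keep from \cite{BCE} the separation of variables and the two statements
collected in Lemma~\ref{L2}, but replace both stages. The first becomes
unnecessary, because \emph{each summand} of \eqref{main} already solves
\eqref{transport}. In place of the second, we recognize the terms of
\eqref{unity} as the residues of a rational function that behaves like
$1/\lambda$ at infinity. Both devices have precedents. Iliev
\cite[Theorem~3.1]{I1} checks the transport equations on the line directly
from the eigenfunction equation. Taking residues of the product of a wave
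function and its dual is a standard source of bilinear identities in
soliton theory (see \cite{DJKM}), and it suggested our choice of rational
function. Addition theorems similar in shape to \eqref{unity} were
obtained for Baker--Akhiezer functions by Buchstaber and Krichever
\cite{BK}. No result of these papers is used in the proof.

In polar coordinates,
\[
\cL=\frac1{r^2}\bigl(L-(r\partial_r)^2\bigr),\qquad
L:=-\partial_\vp^2+v(\vp).
\]
Our first lemma turns an eigenfunction of $L$ into a solution of the
transport equations. It holds for any smooth $v$.

\begin{lemma}\label{L1}
Let $N\ge0$ be an integer and let $L[\Psi]=N^2\Psi$. Then, for each fixed
$\xi\ne0$, the sequence
\[
u_\nu:=\Bigl(\frac{-2}{r\vr}\Bigr)^{\!\nu}\,
\Psi(\vp)\,T_N^{(\nu)}(\cos(\vp-\phi)),\qquad \nu\ge0,
\]
satisfies \eqref{transport}.
\end{lemma}

\begin{proof}
By homogeneity, $(x,\partial_x)u_{\nu}=-\nu u_{\nu}$, so
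\eqref{transport} amounts to
\begin{equation}\label{reduced}
(\xi,\partial_x)\,u_{\nu+1}=\cL[u_\nu],\qquad \nu\ge0 .
\end{equation}
Abbreviate $z=\cos(\vp-\phi)$, $s=\sin(\vp-\phi)$, $f=T_N^{(\nu)}(z)$ and
$C=r^{-2}\bigl(-2/(r\vr)\bigr)^\nu$; primes on $f$ denote derivatives in
$z$. Since $(\xi,\partial_x)=(\vr/r)(z\,r\partial_r-s\,\partial_\vp)$,
$\partial_\vp z=-s$ and $\partial_\vp s=z$, the two sides of
\eqref{reduced} are
\begin{align*}
(\xi,\partial_x)\,u_{\nu+1}
 &=C\,\bigl[\,2s\Psi'f'-2s^2\Psi f''+2(\nu+1)z\Psi f'\,\bigr],\\
\cL[u_\nu]
 &=C\,\bigl[\,2s\Psi'f'-s^2\Psi f''+z\Psi f'+(N^2-\nu^2)\Psi f\,\bigr].
\end{align*}
Subtracting the first line from the second leaves $C\Psi$ times
\[
(1-z^2)f''-(2\nu+1)zf'+(N^2-\nu^2)f .
\]
This is the $\nu$-th derivative of $(1-z^2)T_N''-zT_N'+N^2T_N$, which is
zero by Chebyshev's equation.
\end{proof}

The second lemma supplies the eigenfunctions and the normalization.
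Equation \eqref{eigen} is due to Crum \cite{C}, and \eqref{unity} to
\cite[Lemma~2]{BCE}. We deduce both from the same row expansion.

\begin{lemma}\label{L2}
Away from the zeros of $W$, we have
\begin{gather}
L[\Psi_j]=k_j^2\,\Psi_j,\qquad 0\le j\le m,\label{eigen}\\
\sum_{j=0}^m c_j\,\Psi_j(\vp)\,\Psi_j(\phi)\,\cos(k_j(\vp-\phi))=1 .
\label{unity}
\end{gather}
\end{lemma}

\begin{proof}
Put $a_j:=(-1)^{m+j}\Psi_j$ and $\mu_p:=\sum_{j=0}^m a_j\chi_j^{(p)}$ for
$p\ge0$. The $Wa_j$ are the cofactors of the last row of the Wronski
matrix, so $W\mu_p$ is the determinant obtained on replacing that row by
$(\chi_0^{(p)},\dots,\chi_m^{(p)})$. Hence
\begin{equation}\label{moments}
\mu_p=0\quad(0\le p<m),\qquad \mu_m=1,\qquad \mu_{m+1}=W'/W .
\end{equation}

Since $\chi_j''=-k_j^2\chi_j$, the product rule and \eqref{moments} give
\[
\sum_{j=0}^m\bigl(a_j''+k_j^2a_j-va_j\bigr)\chi_j^{(p)}
=\mu_p''-2\mu_{p+1}'-v\mu_p=0,\qquad 0\le p\le m .
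\]
(For $p<m$ all three terms vanish, and for $p=m$ this is the definition
of $v$.) The Wronski matrix is invertible, so every bracket on the left
is zero. This proves \eqref{eigen}.

For \eqref{unity}, consider the following rational function of $\lambda$,
where $\ii=\sqrt{-1}$:
\[
R_\vp(\lambda):=\sum_{j=0}^m\frac{a_j(\vp)}{2}
\left(\frac{e^{\ii(k_j\vp+\vp_j)}}{\lambda-k_j}
+\frac{e^{-\ii(k_j\vp+\vp_j)}}{\lambda+k_j}\right)
=\sum_{p=0}^\infty\frac{\ii^{-p}\mu_p(\vp)}{\lambda^{p+1}} .
\]
The second equality holds for $|\lambda|>k_m$, by expanding each fraction
in a geometric series. By \eqref{moments}, the series starts with
$\ii^{-m}\lambda^{-m-1}$. Let $R^*_\vp$ be given by the same formulas with
$-\ii$ in place of $\ii$, and set
\[
F(\lambda):=Q(\lambda)\,R_\vp(\lambda)\,R^*_\phi(\lambda),\qquad
Q(\lambda):=\lambda\prod_{l=1}^m(\lambda^2-k_l^2).
\]
As $Q$ is monic of degree $2m+1$, we have
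$F(\lambda)=\lambda^{-1}+O(\lambda^{-2})$ at infinity. The residues of $F$
at its finite poles therefore add up to $1$.

These poles lie among the points $0,\pm k_1,\dots,\pm k_m$. At each such
point $Q$ has a simple zero, while $R_\vp$ and $R^*_\phi$ have at most
simple poles, so that $\Res F=Q'\cdot\Res R_\vp\cdot\Res R^*_\phi$.
Now $Q'(0)=c_0$ and $Q'(\pm k_j)=2c_j$ for $j\ge1$. Recalling that
$k_0=\vp_0=0$, we find
\[
\Res_{\lambda=0}F=c_0\,\Psi_0(\vp)\Psi_0(\phi),\qquad
\Res_{\lambda=\pm k_j}F
=\frac{c_j}{2}\,\Psi_j(\vp)\Psi_j(\phi)\,e^{\pm\ii k_j(\vp-\phi)}
\quad(j\ge1).
\]
The sum of these numbers is the left-hand side of \eqref{unity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The functions on the right of \eqref{main} are smooth on
$\Omega\times\Omega$, including the diagonal. By \eqref{eigen} and
Lemma~\ref{L1}, they satisfy the linear equations \eqref{transport} there,
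because the factors $c_j\Psi_j(\phi)$ depend on neither $x$ nor $\nu$.
By \eqref{unity}, the function with $\nu=0$ is identically $1$. These are
the defining properties of the Hadamard coefficients.
\end{proof}

\begin{remark}
The integrality of the $k_j$ served only to make the functions
single-valued and the $T_{k_j}$ polynomial. For real $N$, the function
$T_N(z):={}_2F_1\bigl(-N,N;\tfrac12;\tfrac{1-z}{2}\bigr)$ is analytic for
$|z-1|<2$, solves Chebyshev's equation, and equals $\cos N\theta$ at
$z=\cos\theta$ for $|\theta|<\pi$. With this reading, the same proof gives
\eqref{main} for arbitrary real $0=k_0<\dots<k_m$, on any open sector of
angle at most $\pi$ in which $W\ne0$.
\end{remark}

We close by returning to integer $k_j$ and to the Baker--Akhiezer function
of $\cL$. It is expressed through the $U_\nu$ in \cite[Theorem~3]{BCE},
and this expression has since been applied in \cite{FHV,FJ}. Its
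eigenvalue equation can be read off from our computation.

\begin{corollary}
The function
$\psi(x,\xi):=e^{(x,\xi)}\sum_{\nu=0}^{k_m}2^{-\nu}\,U_\nu(x,\xi)$
satisfies $\cL[\psi]=-|\xi|^2\psi$.
\end{corollary}

\begin{proof}
We have
\[
e^{-(x,\xi)}\bigl(\cL+|\xi|^2\bigr)[\psi]
=\sum_{\nu=0}^{k_m}2^{-\nu}\bigl(\cL[U_\nu]-2(\xi,\partial_x)U_\nu\bigr).
\]
By \eqref{reduced}, $\cL[U_\nu]=(\xi,\partial_x)U_{\nu+1}$, so the sum
telescopes. It vanishes because $U_0=1$ and $U_{k_m+1}=0$.
\end{proof}

\end{document}
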